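\documentclass[12pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\fs}{\overline{e}}

\title{Fairness for Multi-Self Agents without Prices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bade and Segal-Halevi showed that, under strict convexity, an economy of multi-self agents has a Pareto optimum that gives every self its fair share and is envy-free for the leximin aggregator. Their proof rests on the existence of market equilibrium. We give a one-page proof that uses only Brouwer's fixed point theorem. Each agent aspires to her favorite mixture of the current bundles, and the goods are reallocated to minimize the largest shortfall from these aspirations. Any fixed point of this rule has all three properties. We also shorten the proof of their companion theorem on egalitarian equivalence.
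\end{abstract}

\section{Introduction}
A multi-self agent evaluates a bundle by several objectives at once, much as a family does through its members. \citet{BS} ask how to divide goods fairly and efficiently among such agents. Efficiency may rule out allocations at which no self is envious, and it may rule out allocations that are egalitarian-equivalent for all selves. Their main positive results restore both criteria by aggregating each agent's selves, while still guaranteeing the fair share to every single self. Envy-freeness is obtained for the leximin aggregator (their Theorem 3.3), and egalitarian equivalence for the Nash aggregator (their Theorem 4.2).

The first result is the deeper one. Its proof identifies each agent with her worst-off self and then takes a market equilibrium from equal endowments. Most of the work is thus done by the existence theorem for market equilibria.

We prove the same result, under the same assumptions, without a market (Theorem \ref{ef}). Given an allocation, let each agent aspire to her best convex combination of the bundles in it. Exactly one allocation minimizes the largest shortfall from these aspirations. This defines a continuous map, which has a fixed point. Uniqueness makes the fixed point efficient. At the fixed point some agent has no shortfall, since otherwise the agents could trade towards their aspirations. Nobody else has a shortfall either, since otherwise that agent could give a little to all the others. Envy-freeness and the fair-share guarantee now follow together: the other agents' bundles and the average bundle are all convex combinations of the bundles.

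Theorem \ref{ee} covers egalitarian equivalence. The original proof of that result is already elementary, and ours is a shorter arrangement of it.

\section{Preliminaries}
\subsection{Goods and Agents}
The model is that of \citet{BS}. A set $I$ of $n$ agents divides an endowment $e\gg 0$ of $G$ divisible goods. Bundles are vectors in $\mathbb{R}^G_+$. The set $X$ of \emph{allocations} consists of the lists of bundles $\x=(x_i)_{i\in I}$ with $\sum_i x_i\le e$; it is compact and convex. The \emph{fair share} is $\fs:=e/n$, and the \emph{equal split} gives it to everyone. We write $\Delta$ for the simplex of probability vectors on $I$.

\subsection{Selves and Aggregators}
Agent $i$ has a finite nonempty set $S_i$ of \emph{selves}. Each self $s$ has a continuous utility $u_s:\mathbb{R}^G_+\to\mathbb{R}$ that increases strictly in every good and satisfies $u_s(\fs)=0$. Its preferences are \emph{strictly convex} if $u_s((1-\alpha)b+\alpha b')>\min\{u_s(b),u_s(b')\}$ whenever $b\ne b'$ and $0<\alpha<1$.

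The \emph{leximin aggregator} $\succsim^{lex}_i$ sorts the utilities of $i$'s selves in increasing order and compares the sorted vectors lexicographically. Its first criterion is
\[
U_i(b):=\min_{s\in S_i}u_s(b),
\]
so $U_i(b)>U_i(b')$ implies $b\succ^{lex}_i b'$. As a minimum of finitely many such utilities, $U_i$ is continuous and strictly increasing, with $U_i(\fs)=0$. If all selves have strictly convex preferences, then
\begin{equation}\label{conv}
U_i((1-\alpha)b+\alpha b')>\min\{U_i(b),U_i(b')\}\qquad\text{for } b\neq b',\ 0<\alpha<1,
\end{equation}
because every $u_s$ with $s\in S_i$ exceeds the right-hand side at $(1-\alpha)b+\alpha b'$.

\subsection{Notions of Fairness}
An allocation $\x$ is \emph{unambiguous-FS} if $u_s(x_i)\ge 0$ for all $i$ and all $s\in S_i$. Given aggregators $\succsim_i$, it is \emph{aggregate-EF} (envy-free) if $x_i\succsim_i x_j$ for all $i,j$. It is \emph{aggregate-EE} (egalitarian-equivalent) if there is one bundle $r$ with $x_i\sim_i r$ for all $i$.

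\subsection{Pareto Optimality}
One allocation \emph{Pareto dominates} another if it is weakly better for every self of every agent and strictly better for some self. A \emph{Pareto optimum} is an undominated allocation.

Both proofs use the following transfer. An agent $j$ with a bundle $y_j\ne0$ \emph{shares} by giving $\varepsilon y_j$ to each other agent, where $0<\varepsilon<1/n$. Every self of every other agent then gains strictly. By continuity, $j$'s selves lose arbitrarily little when $\varepsilon$ is small.

\section{Envy-freeness}
The only result we quote is Brouwer's theorem: a continuous map from a nonempty compact convex subset of a Euclidean space to itself has a fixed point.

\subsection{Aggregate envy-freeness}

\begin{theorem}[Bade and Segal-Halevi]\label{ef}
Suppose that every self has strictly convex preferences. Then some Pareto optimum is both unambiguous-FS and $\succsim^{lex}$-aggregate-EF.
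\end{theorem}

\begin{proof}
For $\x,\y\in X$, let $C(\x)$ be the convex hull of the $n$ bundles $x_j$, and put
\[
m_i(\x):=\max_{b\in C(\x)}U_i(b),\qquad
D(\x,\y):=\max_{i\in I}\,\bigl[m_i(\x)-U_i(y_i)\bigr].
\]
Call the bracket agent $i$'s \emph{shortfall}. Since $m_i(\x)$ is the maximum of $U_i(\sum_j a_jx_j)$ over $a$ in the fixed compact set $\Delta$, both $m_i$ and $D$ are continuous.

\medskip
\textbf{Claim 1: If $\y$ minimizes $D(\x,\cdot)$ on $X$, then every agent $j$ with $y_j\neq0$ has shortfall exactly $D(\x,\y)$.}
Otherwise let $j$ share, with $\varepsilon$ so small that her shortfall stays below $D(\x,\y)$. All other shortfalls fall strictly, and so $D$ falls.

\medskip
\textbf{Claim 2: $D(\x,\cdot)$ has a unique minimizer $T(\x)$, and $T$ is continuous.}
A minimizer exists by compactness. Suppose $\y$ and $\y'$ are minimizers with $y_j\neq y'_j$. By \eqref{conv}, their midpoint is a minimizer at which $j$ has a nonzero bundle and a shortfall below the minimal value of $D$. This contradicts Claim 1. If $\x^k\to\x$, then every limit point of $T(\x^k)$ minimizes $D(\x,\cdot)$, by the continuity of $D$, and so equals $T(\x)$. As $X$ is compact, $T(\x^k)\to T(\x)$.

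\medskip
By Brouwer's theorem there is an allocation $\x^*=T(\x^*)$. Since $\x^*$ is the only minimizer of $D(\x^*,\cdot)$,
\begin{equation}\label{tight}
\y\in X\ \text{ and }\ U_i(y_i)\ge U_i(x^*_i)\text{ for all }i\quad\Longrightarrow\quad \y=\x^*.
\end{equation}
In particular, $\x^*$ is a Pareto optimum. By monotonicity it leaves nothing unallocated, so $\fs=\frac1n\sum_j x^*_j\in C(\x^*)$.

\medskip
\textbf{Claim 3: $D(\x^*,\x^*)=0$.}
For each $i$, let $b_i=\sum_j a_{ij}x^*_j$ maximize $U_i$ on $C(\x^*)$, where the rows of $A=(a_{ij})$ lie in $\Delta$. The map $\pi\mapsto\pi A$ sends $\Delta$ to itself, so some $\pi\in\Delta$ satisfies $\pi A=\pi$. Then $\sum_i\pi_ib_i=\sum_j\pi_jx^*_j$, and hence the bundles
\[
y_i:=(1-\pi_i)x^*_i+\pi_ib_i
\]
form an allocation. From $U_i(b_i)\ge U_i(x^*_i)$ and \eqref{conv} we get $U_i(y_i)\ge U_i(x^*_i)$, so $\y=\x^*$ by \eqref{tight}. Take $j$ with $\pi_j>0$. Then $x^*_j=b_j$, so $j$'s shortfall is zero. Also $x^*_j\ne0$, because $U_j(b_j)\ge U_j(\fs)>U_j(0)$. Claim 1 now gives $D(\x^*,\x^*)=0$.

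\medskip
By Claim 3, $x^*_i$ maximizes $U_i$ on the convex set $C(\x^*)$ for every $i$, and by \eqref{conv} it is the only maximizer. Comparing it with $\fs$ gives $U_i(x^*_i)\ge0$, so $\x^*$ is unambiguous-FS. Comparing it with $x^*_j$ gives either $x^*_i=x^*_j$ or $U_i(x^*_i)>U_i(x^*_j)$. In both cases $x^*_i\succsim^{lex}_i x^*_j$.
\end{proof}

\subsection{Comparison with market equilibrium}
The original proof is short once an equilibrium is granted. To make it self-contained, one must introduce prices and budget sets, deal with budget sets that become unbounded as a price tends to zero, and prove that demand is continuous although its constraint set moves. One must then apply a fixed point theorem and use Walras's law to show that the fixed point clears the markets. Efficiency needs a further argument that adds up expenditures.

None of these steps occurs above. The map $T$ optimizes over the fixed compact set $X$, so its values are feasible by construction and its continuity is immediate from uniqueness. The same uniqueness gives efficiency. The one step with no counterpart in the market proof is the trade in Claim 3.

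We do still use a fixed point theorem. There is some reason to expect this: in the related model of matching markets, finding an envy-free Pareto optimum is PPAD-hard \citep{TV}.

\section{Egalitarian Equivalence}
The Nash aggregator of \citet{BS} is defined after rescaling each utility so that $u_s(t\fs)=t-1$ for all $t\ge0$.\footnote{The function $\varphi(t)=u_s(t\fs)$ is continuous and strictly increasing. Its range contains every value of $u_s$, since each bundle lies between $0$ and some $t\fs$. Replacing $u_s$ by $\varphi^{-1}\circ u_s-1$ preserves the preferences and all our assumptions.} Put
\[
V_i(b):=\Bigl(\prod_{s\in S_i}\max\{u_s(b),0\}\Bigr)^{1/|S_i|}.
\]
This function is continuous, and it is positive exactly when all of $i$'s selves have positive utility. Where it is positive, it increases strictly with each self's utility. The aggregator $\succsim^{Nash}_i$ compares two bundles by $V_i$ if $V_i$ is positive at both, and by $\succsim^{lex}_i$ otherwise.

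\begin{theorem}[Bade and Segal-Halevi]\label{ee}
Suppose that every self has strictly convex preferences. Then some Pareto optimum is both unambiguous-FS and $\succsim^{Nash}$-aggregate-EE.
\end{theorem}

\begin{proof}
If the equal split is a Pareto optimum, take it, with $r=\fs$. Otherwise some $\y$ dominates it, and $y_j\ne\fs$ for some $j$. At the midpoint of $\y$ and the equal split, strict convexity gives all selves nonnegative utility and gives $j$'s selves positive utility. After $j$ shares a little, all selves have positive utility. Hence
\[
\rho:=\max_{\x\in X}\min_{i\in I}V_i(x_i)>0.
\]
At any maximizer $\x$, all selves have positive utility, so all bundles are nonzero. Moreover $V_i(x_i)=\rho$ for every $i$, since an agent above $\rho$ could raise the minimum by sharing.

Fix a maximizer $\x^*$. It is unambiguous-FS. It is aggregate-EE with $r=(1+\rho)\fs$, because $V_i(r)=\rho=V_i(x^*_i)$ for all $i$. An allocation dominating $\x^*$ would be a maximizer with some agent above $\rho$, so $\x^*$ is a Pareto optimum.
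\end{proof}

\section{Related work}
\subsection{Multi-self agents}
Both theorems are due to \citet{BS}. So are the use of $U_i$ and the observation that strict convexity turns a $U_i$-maximum into a leximin maximum. The proof of Theorem \ref{ee} keeps their idea of maximizing the smallest $V_i$, which adapts the construction of \citet{PS}. We only dispose of the equal split first, so that the rest of the argument takes place where all utilities are positive.

\subsection{Existence of envy-free Pareto optima}
The market route goes back to \citet{Foley} and relies on equilibrium existence in the tradition of \citet{AD}. The closest precedents for our proof are the direct topological arguments of \citet{Varian} and \citet{Svensson}. Varian observed that at a Pareto optimum some agent envies nobody, since otherwise bundles could be passed around a cycle. Our plan of combining such an observation with a fixed point that balances envy comes from this line of work. Those arguments work on the Pareto frontier, and they deliver no-envy alone. That does not secure the fair share, as an agent with convex preferences may rank an average of bundles above each of them.

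\citet{CT}, \citet{EMZ} and \citet{Vakarova} search over utilitarian welfare weights instead. This requires linear or concave utilities, which Theorem \ref{ef} does not assume. \citet{EMZ} also accommodate participation constraints, and they turn to market equilibrium for quasi-concave utilities.

The map $T$ needs neither welfare weights nor a parametrization of the Pareto frontier, and Claim 3 extends Varian's observation from bundles to their mixtures. We are not aware of an earlier proof that combines these two steps.

\subsection{Ingredients of the proof}
Comparing one's bundle with all convex combinations of the bundles is the super-equity test of \citet{Kolm}. For fixed aspirations, minimizing the largest shortfall is the compromise solution of \citet{Yu}, closely related to the equal-loss solution of \citet{Chun}. \citet{DT} select efficient allocations by minimizing a measure of envy. Balancing flows by a stationary distribution, as in Claim 3, is a familiar device: \citet{HS} use it for correlated equilibria, and \citet{FMNP} use it on envy graphs.

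\end{document}
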